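\documentclass[a4paper,reqno]{amsart}

\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of rigidity for a vectorial free boundary problem]
{A short proof of rigidity for the vectorial free boundary problem with a linear datum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Siclari and Velichkov computed the least Dirichlet energy of a map that agrees with a given injective linear map on a set of unit measure. They also showed that the minimizer is unique and has an ellipsoidal contact set. We give a short, self-contained proof of both results, which works at once in every dimension $d\ge2$. The lower bound and its equality case come from a single Pythagorean identity, satisfied by every competitor. No formula for the potential of an ellipsoid is quoted, and no a priori information on the minimizers is needed.
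\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Throughout the paper $k\ge d\ge2$, and $A\in\R^{k,d}$ is a matrix of rank $d$. We write $D^{1,2}(\R^d,\R^k)$ for the space of maps $V\in H^1_{loc}(\R^d,\R^k)$ with $\nabla V\in L^2$ such that
\[
V\in L^{2d/(d-2)}\quad\text{if } d\ge3,\qquad\qquad
\sup_{\lambda>0}\lambda\,|\{|V|>\lambda\}|^{1/2}<+\infty\quad\text{if } d=2.
\]
The subject of this paper is the problem
\begin{equation}\label{prob_min}
\La^*(A):=\inf\left\{\int_{\R^d}|\nabla V|^2\,dx\ :\ V\in D^{1,2}(\R^d,\R^k),\ |\{V(x)=Ax\}|=1\right\},
\end{equation}
which Siclari and Velichkov posed in \cite{SV_blowups} and solved in \cite{SV_rigidity}. We give a simpler proof of their two main theorems. The first one determines the infimum.

\begin{theorem}[{\cite[Theorem 1.1]{SV_rigidity}}]\label{theo_1}
For all $k\ge d\ge2$ and all $A\in\R^{k,d}$ of rank $d$,
\[
\La^*(A)=\big(\Tr\sqrt{A^TA}\big)^2.
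\]
\end{theorem}

The second one identifies the minimizer, in terms of the following objects.\medskip

\noindent\underline{\it The matrices $U$ and $B$.} Put
\[
S:=\sqrt{A^TA},\qquad \tau:=\Tr S,\qquad U:=AS^{-1},\qquad B:=S/\tau.
\]
Then $B$ is symmetric and positive definite, and
\begin{equation}\label{eq_polar}
A=\tau UB,\qquad U^TU={\rm Id}_d,\qquad \Tr B=1.
\end{equation}
We fix an orthogonal matrix $R$ such that $B=R\diag(b_1,\dots,b_d)R^T$.\medskip

\noindent\underline{\it The field $F_K$.} Let $\omega_d$ be the volume of the unit ball. To a measurable set $K\subset\R^d$ of finite measure, bounded or not, we associate the vector field
\begin{equation}\label{def_F}
F_K(x):=\int_K\gamma(x-y)\,dy,\qquad\text{where}\qquad \gamma(z):=\frac{1}{d\omega_d}\frac{z}{|z|^d}.
\end{equation}
If $K$ is bounded, then $F_K=-\nabla N_K$, where $N_K$ is the Newtonian potential of $K$, normalized by $-\Delta N_K=\chi_K$.\medskip

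\noindent\underline{\it The ellipsoid $E_A$.} Let $p^*$ be a minimum point of
\begin{equation}\label{def_Phi}
\Phi(p):=\fint_{\Sph}\log\Big(\sum_{j=1}^de^{p_j}\theta_j^2\Big)\,d\theta-\sum_{j=1}^db_jp_j
\qquad\text{on}\qquad H:=\Big\{p\in\R^d:\sum_{j=1}^dp_j=0\Big\},
\end{equation}
and let
\begin{equation}\label{def_EA}
E_A:=R\,\Big\{x\in\R^d:\sum_{j=1}^de^{p^*_j}x_j^2<\omega_d^{-2/d}\Big\}.
\end{equation}
The condition $p^*\in H$ means that $|E_A|=1$. The existence of $p^*$ is shown in Lemma \ref{lemma_axes}. The proofs work for any choice of $p^*$, and its uniqueness comes out at the end (Remark \ref{rem_axes}, where we also recover the explicit formula of \cite{SV_rigidity} for $d=2$).

\begin{theorem}[{\cite[Theorem 1.2]{SV_rigidity}}]\label{theo_2}
For all $k\ge d\ge2$ and all $A\in\R^{k,d}$ of rank $d$, problem \eqref{prob_min} has exactly one minimizer, namely
\[
V_A:=\tau UF_{E_A}=-\big(\Tr\sqrt{A^TA}\big)\,U\nabla N_{E_A}.
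\]
Moreover, $\{V_A(x)=Ax\}=\overline{E_A}$.
\end{theorem}

The idea is to compare each competitor $V$ with the field generated by its own contact set $K$. This gives the identity
\begin{equation}\label{eq_identity}
\int_{\R^d}|\nabla V|^2\,dx=\tau^2|K|+\int_{\R^d}\big|\nabla(V-\tau UF_K)\big|^2\,dx,
\end{equation}
which reduces both theorems to finding the sets $K$ of unit measure on which $F_K(x)=Bx$. Compared with \cite{SV_rigidity}, the proof is simplified in three places.
\begin{itemize}
\item Identity \eqref{eq_identity} replaces the chain of inequalities for the lower bound, the relaxation of the measure constraint, the div--curl analysis of the equality case, and the separate study of the component of $V$ orthogonal to the range of $A$.
\item The field of $E_A$ is read off from the sum of the roots of a quadratic equation. This replaces the potential formulas that \cite{SV_rigidity} takes from \cite{DiFratta} for $d\ge3$ and from \cite{CMMRSV} for $d=2$, as well as the Gaussian integrals that turn the former into spherical averages. The convexity of $\Phi$ is not needed either.
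\item In the uniqueness proof we touch with an ellipsoid the set $\{F_K(x)=Bx\}$, which is automatically compact, instead of $K$. This removes the appeal to the boundedness of optimal contact sets \cite[Theorem 1.6]{SV_blowups}. The same step gives the exact contact set and the uniqueness of the ellipsoid, each of which has its own argument in \cite{SV_rigidity}.
\end{itemize}
From \cite{SV_rigidity} we keep the decomposition \eqref{eq_polar}, the idea of studying $\dive(U^TV)$ in Fourier variables, and the function $\Phi$ with its bound from below. The classical ideas we use are credited in Subsection \ref{subsec_obstacle}. Only textbook facts of real analysis are used without proof.

\subsection{Applications to the vectorial Bernoulli problem}
Problem \eqref{prob_min} comes from the study of the functional
\[
J_\La(W,D):=\int_D|\nabla W|^2\,dx+\La\,|\{W\ne0\}\cap D|,\qquad W\in H^1(D,\R^k),
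\]
which is surveyed in \cite{TV_survey}. Mazzoleni, Terracini and Velichkov \cite{MTV} proved that a minimizer $W$ has linear blow-ups at the free boundary points where $\{W\neq0\}$ has density one. By \cite{SV_blowups}, a linear map $Ax$ of rank $d$ minimizes $J_\La$ in every ball exactly when $\La\le\La^*(A)$. Theorem \ref{theo_1} turns this condition into $\Tr\sqrt{A^TA}\ge\sqrt\La$. For matrices of lower rank, and for the resulting free boundary condition, we refer to \cite[Subsection 1.1]{SV_rigidity}.

\subsection{Connection with the obstacle problem and with potential theory}\label{subsec_obstacle}
The linearity of the attraction inside a homogeneous ellipsoid is classical. So is its computation along the chords through the attracted point, which we follow in Lemma \ref{lemma_field}; it goes back to Newton and Lagrange and is used, for instance, by Eshelby \cite{Eshelby}. Dive \cite{Dive} and Nikliborc proved the converse for bounded smooth domains of $\R^3$, by touching the domain from outside with a suitable ellipsoid; see the account in \cite[Section 3]{KM}. Higher-dimensional versions, which classify the global solutions of the obstacle problem whose coincidence set is compact with nonempty interior, are in \cite{DF,FS,EW}. The sign argument in Lemma \ref{lemma_touch} is that of Dive and Nikliborc, and it is also used in \cite{SV_rigidity}. Finally, Lemma \ref{lemma_proj} says that $\nabla F_K$ is the $L^2$-projection of $\chi_K{\rm Id}_d$ onto gradients. This is an instance of the Helmholtz decomposition, familiar from magnetostatics and from the theory of composites.

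\subsection*{Organization of the paper}
Section \ref{sec_comp} contains the computation of the field of $E_A$. Identity \eqref{eq_identity} and Theorem \ref{theo_1} are proved in Section \ref{sec_value}, and Theorem \ref{theo_2} in Section \ref{sec_rig}.

\section{Construction of the competitor}\label{sec_comp}

We first record that, whenever $|K|<+\infty$,
\begin{equation}\label{eq_C0}
F_K\text{ is continuous on }\R^d\text{ and tends to $0$ at infinity.}
\end{equation}
Indeed, the convolution of an $L^q$ function with an $L^{q'}$ function has these two properties if $1<q<\infty$ and $1/q+1/q'=1$ (see \cite[Proposition 8.8]{Folland}). Now $\chi_K$ belongs to every Lebesgue space, while $\gamma\chi_{\{|z|<1\}}\in L^q$ for $1<q<d/(d-1)$ and $\gamma\chi_{\{|z|\ge1\}}\in L^3$.

\begin{lemma}\label{lemma_axes}
The function $\Phi$ has a minimum point on $H$, and every such point $p^*$ satisfies
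\begin{equation}\label{eq_axes}
\fint_{\Sph}\frac{e^{p_j^*}\theta_j^2}{G\theta\cdot\theta}\,d\theta=b_j\quad\text{for } j=1,\dots,d,
\qquad\text{where}\quad G:=\diag(e^{p_1^*},\dots,e^{p_d^*}).
\end{equation}
\end{lemma}

\begin{proof}
Keeping in the logarithm only a term with the largest $p_j$, and using $\sum_jb_j=1$, we get
\[
\Phi(p)\ge\fint_{\Sph}\log(\theta_1^2)\,d\theta+\sum_{j=1}^db_j\big(\max_lp_l-p_j\big).
\]
The integral is finite. On $H$ we have $\min_lp_l\le0\le\max_lp_l$, so the sum is at least $(\min_jb_j)\max_l|p_l|$. Hence the smooth function $\Phi$ attains its minimum on $H$. Adding the same constant to all the $p_j$ does not change $\Phi$, so a minimum point $p^*$ on $H$ is also a minimum point on $\R^d$. The equation $\nabla\Phi(p^*)=0$ is \eqref{eq_axes}.
\end{proof}

\begin{lemma}\label{lemma_field}
For every $t>0$ and every $x\in t\overline{E_A}$ we have $F_{tE_A}(x)=Bx$.
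\end{lemma}

\begin{proof}
Since $F_{RK}(Rx)=RF_K(x)$, we may assume that $R={\rm Id}_d$. Then $tE_A=\{y:Gy\cdot y<c\}$ for some $c>0$. By continuity, it is enough to consider $x\in tE_A$. For $\theta\in\Sph$, the equation
\[
G(x-r\theta)\cdot(x-r\theta)=c
\]
is quadratic in $r$. It has one positive root $\rho(\theta)$, and its other root is $-\rho(-\theta)$. The sum of the roots is
\[
\rho(\theta)-\rho(-\theta)=2\,\frac{Gx\cdot\theta}{G\theta\cdot\theta}.
\]
In the polar coordinates $y=x-r\theta$, the Jacobian $r^{d-1}$ cancels the singularity of $\gamma$, and \eqref{def_F} becomes
\[
F_{tE_A}(x)=\fint_{\Sph}\rho(\theta)\,\theta\,d\theta
=\fint_{\Sph}\frac{\rho(\theta)-\rho(-\theta)}{2}\,\theta\,d\theta
=\fint_{\Sph}\frac{Gx\cdot\theta}{G\theta\cdot\theta}\,\theta\,d\theta.
\]
For $l\ne j$ the function $\theta_j\theta_l/(G\theta\cdot\theta)$ is odd in $\theta_j$, so it has zero mean. By \eqref{eq_axes}, the $j$-th component of the last integral is therefore $b_jx_j$.
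\end{proof}

\section{The value of $\La^*(A)$}\label{sec_value}

Identity \eqref{eq_identity} will follow from the next lemma by expanding a square. We write $M:N:=\Tr(M^TN)$.

\begin{lemma}\label{lemma_proj}
Let $K\subset\R^d$ have finite measure. Then $\nabla F_K\in L^2$ and, for every $W\in H^1_{loc}(\R^d,\R^d)$ with $\nabla W\in L^2$,
\begin{equation}\label{eq_proj}
\int_{\R^d}|\nabla F_K|^2\,dx=|K|\qquad\text{and}\qquad
\int_{\R^d}\nabla W:\nabla F_K\,dx=\int_K\dive W\,dx.
\end{equation}
\end{lemma}

\begin{proof}
With the convention $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, the Fourier transform of $\gamma$ is $-i\xi/|\xi|^2$ for every $d\ge2$ (see \cite[Chapter IV, Theorem 4.1]{SW}). Both $\gamma$ and $\widehat\gamma$ lie in $L^1+L^\infty$, so the formula $\widehat{\gamma*f}=\widehat\gamma\,\widehat f$ extends by density from Schwartz functions to all $f\in L^1$. Taking $f=\chi_K$ and differentiating, we find
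\begin{equation}\label{eq_multiplier}
\widehat{\partial_l(F_K)_j}=\frac{\xi_j\xi_l}{|\xi|^2}\,\widehat{\chi_K}\qquad\text{for } j,l=1,\dots,d.
\end{equation}
The squares of these multipliers add up to $1$, so Plancherel's theorem gives $\nabla F_K\in L^2$ and the first identity.

Next, distributional derivatives commute, so $\xi_j\,\widehat{\partial_lW_j}=\xi_l\,\widehat{\partial_jW_j}$ a.e., for each $j$ and $l$. Hence
\[
\sum_{j,l=1}^d\frac{\xi_j\xi_l}{|\xi|^2}\,\widehat{\partial_lW_j}
=\sum_{j,l=1}^d\frac{\xi_l^2}{|\xi|^2}\,\widehat{\partial_jW_j}=\widehat{\dive W}.
\]
We multiply by the complex conjugate of $\widehat{\chi_K}$ and integrate. By \eqref{eq_multiplier} and Plancherel's theorem, the result is the second identity.
\end{proof}

\begin{proposition}\label{prop_identity}
Identity \eqref{eq_identity} holds for every $V\in D^{1,2}(\R^d,\R^k)$ and every set $K\subset\{V(x)=Ax\}$ of finite measure.
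\end{proposition}

\begin{proof}
By \eqref{eq_polar}, the map $W:=U^TV$ equals $\tau Bx$ on $K$. The gradients of two Sobolev functions agree a.e.\ on the set where the functions agree (see \cite[Lemma 7.7]{GT}), so $\dive W=\tau$ a.e.\ on $K$. Using $U^TU={\rm Id}_d$ and \eqref{eq_proj}, we obtain
\begin{align*}
\int_{\R^d}\big|\nabla(V-\tau UF_K)\big|^2\,dx
&=\int_{\R^d}\Big(|\nabla V|^2-2\tau\,\nabla W:\nabla F_K+\tau^2|\nabla F_K|^2\Big)\,dx\\
&=\int_{\R^d}|\nabla V|^2\,dx-2\tau^2|K|+\tau^2|K|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_1}]
By \eqref{eq_identity}, every competitor in \eqref{prob_min} has energy at least $\tau^2$. By \eqref{eq_proj}, the energy of $V_A=\tau UF_{E_A}$ is $\tau^2|E_A|=\tau^2$. It remains to check that $V_A$ is a competitor.

Since $E_A$ is bounded, \eqref{def_F} and \eqref{eq_C0} give $|V_A(x)|\le C(1+|x|)^{1-d}$. Thus $V_A\in D^{1,2}(\R^d,\R^k)$ for every $d\ge2$. By Lemma \ref{lemma_field} and \eqref{eq_polar}, the contact set of $V_A$ contains $E_A$. On the other hand, Proposition \ref{prop_identity} shows that each of its subsets $K$ of finite measure satisfies $\tau^2|K|\le\tau^2$. So the contact set has measure $1$, the map $V_A$ is a minimizer, and $\La^*(A)=\tau^2$.
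\end{proof}

\section{Rigidity}\label{sec_rig}

All the uniqueness statements rest on the following converse of Lemma \ref{lemma_field}, in which $K$ need not be bounded.

\begin{lemma}\label{lemma_touch}
Suppose that $|K|=1$ and that $F_K(x)=Bx$ for a.e.\ $x\in K$. Then $K=E_A$ up to a null set, and the set $Z:=\{x\in\R^d:F_K(x)=Bx\}$ is equal to $\overline{E_A}$.
\end{lemma}

\begin{proof}
The field $F_K$ is continuous and bounded by \eqref{eq_C0}, and $B$ is invertible, so $Z$ is compact. It contains almost every point of $K$, so it has positive measure. Hence there is a smallest $t>0$ with $Z\subset t\overline{E_A}$, and there is a point $x_0\in Z\cap\partial(tE_A)$. Let $\nu$ be the outer normal to $tE_A$ at $x_0$. By Lemma \ref{lemma_field}, $F_{tE_A}(x_0)=Bx_0=F_K(x_0)$. Since $K\subset tE_A$ up to a null set,
\[
0=\nu\cdot\big(F_{tE_A}(x_0)-F_K(x_0)\big)
=\frac1{d\omega_d}\int_{(tE_A)\setminus K}\frac{\nu\cdot(x_0-y)}{|x_0-y|^d}\,dy.
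\]
The integrand is strictly positive, because $tE_A$ is open and convex. Therefore $K=tE_A$ up to a null set, and comparing volumes gives $t=1$. In particular $Z\subset\overline{E_A}$. Since $F_K=F_{E_A}$, the opposite inclusion is Lemma \ref{lemma_field}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_2}]
We saw in Section \ref{sec_value} that $V_A$ is a minimizer. As $U$ is injective, its contact set is $\{F_{E_A}(x)=Bx\}$. This set is $\overline{E_A}$, by Lemma \ref{lemma_touch} with $K=E_A$.

Now let $V$ be any minimizer, and let $K$ be its contact set. By Theorem \ref{theo_1}, the last integral in \eqref{eq_identity} vanishes, so $V=\tau UF_K+c$ a.e., for some $c\in\R^k$. The field $F_K$ tends to $0$ at infinity, while $\{|V|>\lambda\}$ has finite measure for every $\lambda>0$ by the definition of $D^{1,2}$. Hence $c=0$. It follows that $\tau UF_K(x)=Ax=\tau UBx$, that is $F_K(x)=Bx$, for a.e.\ $x\in K$. By Lemma \ref{lemma_touch}, $K=E_A$ up to a null set, and so $V=V_A$.
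\end{proof}

\begin{remark}\label{rem_axes}
By Lemma \ref{lemma_touch}, $E_A$ is the only ellipsoid $E$ of unit volume with $\nabla N_E(x)=-Bx$ in $E$. Distinct minimum points of $\Phi$ on $H$ would give distinct ellipsoids with this property, so $p^*$ is unique.

The semi-axes of $E_A$ are $\omega_d^{-1/d}a_j^*$, where $a_j^*:=e^{-p_j^*/2}$. If $d=2$, put $\kappa:=a_1^*/a_2^*$ and substitute $s=\theta_2/\theta_1$ in \eqref{eq_axes}. This gives
\[
b_1=\frac1\pi\int_\R\frac{ds}{(1+\kappa^2s^2)(1+s^2)}=\frac1{1+\kappa}.
\]
Thus $\kappa=b_2/b_1$ and, since $a_1^*a_2^*=1$, we get $a^*=\big(\sqrt{b_2/b_1},\sqrt{b_1/b_2}\big)$, as in \cite[Lemma 2.3]{SV_rigidity}.
\end{remark}

\end{document}
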